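\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A short proof of one-dimensional symmetry for two-phase equations on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the derivative of a double-well potential. Birindelli and Mazzeo showed that a
bounded solution of $\Delta u = f(u)$ on $\HH^n$ inherits the elliptic, parabolic or
hyperbolic symmetry of its values at infinity, subject to a decay condition where these
values vanish. We deduce all parts of their theorem from two short comparison lemmas.
The only result quoted in the proof is Hopf's strong maximum principle.
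\end{abstract}

\section{Introduction}
The Allen--Cahn equation $\Delta u = u^3 - u$ describes a medium with two stable phases,
$u = \pm 1$, and a recurring question is whether a transition between them must depend on
a single variable. In $\RR^n$, for monotone solutions, this is De Giorgi's conjecture; see
for example \cite{gg,ac,S}. If monotonicity is replaced by uniform convergence to $\pm 1$
as one coordinate tends to $\pm\infty$, it is the Gibbons conjecture, which was proved in
all dimensions in \cite{bbg,bhm,f}.

Birindelli and Mazzeo \cite{BM} took up the second question on the hyperbolic space
$\HH^n$, $n \geq 2$. They considered bounded classical solutions of
\begin{equation}
\Delta u = f(u), \qquad f = F',
\label{eq:main}
\end{equation}
where
\begin{equation}
\begin{array}{l}
F \in \calC^2(\RR), \quad F \geq 0, \quad F(s) \to \infty \ \mbox{as}\ |s| \to \infty, \\[2pt]
F^{-1}(0) = \{-1,1\}, \quad F''(\pm 1) > 0,
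\end{array}
\label{eq:F}
\end{equation}
and the only remaining critical point of $F$ is a maximum at $0$, with $F''(0) < 0$. We keep
these assumptions. They imply that $sf(s) > 0$ for $|s| > 1$, and they are preserved when
$u$ and $F(s)$ are replaced by $-u$ and $F(-s)$. Our purpose is to give a short and
elementary proof of the symmetry theorem of \cite{BM}.

We work almost entirely in the upper half-space
\[
\HH^n = \{z = (x,y) : x > 0,\ y \in \RR^{n-1}\}, \qquad g = \frac{dx^2 + |dy|^2}{x^2},
\]
whose sphere at infinity is $S^{n-1} = \RR^{n-1} \cup \{\infty\}$. The dilations
$z \mapsto Rz$ and the translations in $y$ are isometries. We write $r$ for the hyperbolic
distance to the point $(1,0)$, and $\zeta$ for the coordinate in the Poincar\'e ball
centered there, so that $|\zeta| = \tanh(r/2)$.

The three kinds of symmetry correspond to three families of level sets: the spheres
$r = \mbox{const}$ (elliptic), the horospheres $x = \mbox{const}$ (parabolic), and the
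hypersurfaces $t = \mbox{const}$ (hyperbolic), where $t$ is the signed distance to a totally
geodesic hyperplane $P$. The boundary of $P$ separates $S^{n-1}$ into two open caps $S_\pm$.
We say that $u \to \pm 1$ on $S_\pm$ if $u(z) \to \pm 1$ whenever $z$ tends to a point of
$S_\pm$; this is the same as uniform convergence over compact subsets of the caps. Nothing
is assumed along their common edge.

The statement involves a few constants. Put $m = (n-1)/2$ and $\lambda = -f'(0)$, and let
$L \geq \lambda$ be the Lipschitz constant of $f$ on $[-1,1]$. When $L \leq m^2$, set
\[
\alpha_- = m - \sqrt{m^2 - \lambda}, \qquad \beta_- = m - \sqrt{m^2 - L},
\]
so that $0 < \alpha_- \leq \beta_- \leq m$.

\begin{theo}[Birindelli--Mazzeo {\cite[Theorem 1.2]{BM}}]
Let $u$ be a bounded solution of (\ref{eq:main}) on $\HH^n$.
\begin{itemize}
\item[i)] If $u \to \eta \in \{-1,1\}$ as $r \to \infty$, then $u \equiv \eta$. If
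$L \leq m^2$ and $|u| \leq C(1-|\zeta|)^\alpha$ with $\alpha > \alpha_-$, then $u \equiv 0$.
When $\alpha > \beta_-$, the latter remains true for $f$ merely Lipschitz.
\item[ii)] If $L \leq m^2$, $|u| \leq Cx^\alpha$ on $\HH^n$ with $\alpha > \alpha_-$, and
$u \to 1$ as $z \to \infty$ in each cone $x > C_1|y - y_0| + C_2$, then $u$ depends only
on $x$.
\item[iii)] If $u \to \pm 1$ on $S_\pm$, then $u$ depends only on $t$.
\end{itemize}
\label{th:bm}
\end{theo}

In \cite{BM}, the case $\alpha > \alpha_-$ of i) carries the further hypothesis that $f'$ is
H\"older continuous near $0$, which we shall not need. Parts ii) and iii) will be obtained
in the following sharper form.

\begin{theo}
Consider bounded solutions of (\ref{eq:main}) on $\HH^n$.
\begin{itemize}
\item[i)] Let $L \leq m^2$ and $\alpha > \alpha_-$. If $|u - U(x)| \leq Cx^\alpha$ on
$\HH^n$ for some function $U$ which tends to $0$ as $x \searrow 0$, then $u$ depends only
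on $x$. If this holds with $U = 0$, then $u \equiv 0$.
\item[ii)] At most one solution tends to $\pm 1$ on $S_\pm$.
\end{itemize}
\label{th:sharp}
\end{theo}

In particular, no solution satisfies all the hypotheses of Theorem \ref{th:bm} ii). This was
observed for generic $f$ in \cite{BM}. Allowing $U \neq 0$ gives a version which does apply
to the nonconstant horospherical solutions found there. The uniqueness in part ii) is not
new. It is not asserted in the 2008 preprint, but Mazzeo and S\'aez \cite{MS} attribute it
to \cite{BM}; see also \cite{PP} for solutions vanishing on $P$, and \cite{GSS} for the
fractional Laplacian.

The original proof treats the cases separately. For the limits $\pm 1$ in i) it uses moving
planes, the group generated by the resulting reflections, and a study of the radial ODE.
For the decay statements it uses reflections and, to reach the exponent $\alpha_-$, an
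isomorphism theorem from the theory of edge operators \cite{M}. For iii) it proves
monotonicity along a family of curves, by renormalizing with M\"obius transformations and
taking two successive limits, and then recovers the symmetry by approximating curves
tangent to the level sets of $t$.

None of these steps is needed here. If one function is dilated past another, they can cross
only if they do so on a certain compact set, so there is a last point of contact in the
interior (Lemma \ref{le:slide}). Comparing two solutions in this way gives iii), and
comparing a solution with the flat heteroclinic gives the first assertion of i). All the
decay statements follow from one explicit barrier (Lemma \ref{le:decay}).

The tools are classical. Lemma \ref{le:slide} is a form of the sliding method of Berestycki
and Nirenberg \cite{BN}. It uses the monotonicity of $f$ near the wells as Berestycki, Hamel
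and Monneau do \cite{bhm}, and the idea of sliding by dilations is taken from \cite{BM}. The
subsolution in Proposition \ref{pr:V} is the profile of a horospheric wave of Matano, Punzo
and Tesei \cite{MPT}; the drift which makes it a subsolution also underlies the nonexistence
of horospherical layers in \cite{BM,OJ}. Lemma \ref{le:bound} is the Omori--Yau argument
\cite{O,Y}. Lemma \ref{le:decay} is a Phragm\'en--Lindel\"of argument \cite{PW}, in which
our barrier replaces the pure power of $x$ used in \cite{BM}. Related nonexistence theorems
on Cartan--Hadamard manifolds are proved with convex barriers in \cite{CEM}.

The comparison functions are written down in \S 2 and both theorems are proved in \S 3. In
\S 4 we note that the uniqueness proof applies to star-shaped boundary data. The existence
theorems of \cite{BM} are neither used nor reproved.

\section{ODE comparison functions}
In the upper half-space,
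\begin{equation}
\Delta = (x\del_x)^2 - 2m\, x\del_x + x^2 \Delta_y,
\label{eq:lap}
\end{equation}
where $\Delta_y$ is the Euclidean Laplacian in $y$.

\subsection{The nonlinear barrier}
\begin{prop}
There is a $\calC^2$ function $V(x)$ with values in $(-1,1)$ such that $\Delta V > f(V)$,
$V \to 1$ as $x \searrow 0$, and $V \to -1$ as $x \nearrow \infty$.
\label{pr:V}
\end{prop}
\noindent{\bf Proof:} By (\ref{eq:F}), $0 < F(s) \leq C(1-s^2)^2$ on $(-1,1)$. Hence
$s \mapsto \int_0^s (2F)^{-1/2}$ is an increasing diffeomorphism of $(-1,1)$ onto $\RR$. Its
inverse $q$ satisfies $q' = \sqrt{2F(q)} > 0$ and $q'' = f(q)$. For $V = q(-\log x)$,
formula (\ref{eq:lap}) gives $\Delta V = q'' + 2mq' > f(V)$. \hfill $\Box$

\subsection{The linear barriers}
For any smooth $h$, (\ref{eq:lap}) gives
\[
(\Delta + m^2)(x^m h) = x^m\left( (x\del_x)^2 h + x^2 \Delta_y h \right).
\]
Given $k \geq 0$ and $b > 0$, define
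\[
\phi = \begin{cases} x^m \cosh(k \log x), & x \leq 1, \\ x^m, & x \geq 1, \end{cases}
\qquad\quad
\psi = x^m\left( |y|^2 + n(b^2 - x^2) \right).
\]
The function $\phi$ is positive and $\calC^1$, and is smooth on each of the closed regions
$x \leq 1$ and $x \geq 1$. On these regions, respectively,
\begin{equation}
(\Delta + m^2 - k^2)\phi = 0 \qquad \mbox{and} \qquad (\Delta + m^2)\phi = 0.
\label{eq:phi}
\end{equation}
Also $\phi \geq \frac12 x^{m-k}$ for $x \leq 1$. The function $\psi$ is nonnegative for
$x \leq b$, and
\begin{equation}
(\Delta + m^2)\psi = \left( -4n + 2(n-1) \right) x^{m+2} < 0.
\label{eq:psi}
\end{equation}

\section{One-dimensional symmetry of solutions}
We use the strong maximum principle \cite[Theorem 3.5]{GT} in this form: if
$w \in \calC^2(\HH^n)$ satisfies $w \leq 0$ and $\Delta w \geq Lw$, and $w$ vanishes at one
point, then $w \equiv 0$. We begin with the standard a priori bound, and then prove the two
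comparison lemmas.

\begin{lemma}
Every bounded solution of (\ref{eq:main}) satisfies $|u| \leq 1$.
\label{le:bound}
\end{lemma}
\noindent{\bf Proof:} The smooth function $\rho = \log\cosh r \geq 0$ tends to infinity with
$r$, and $\Delta\rho = n - 1 + \cosh^{-2} r \leq n$. For $\e > 0$, let $z_\e$ be a maximum
point of $u - \e\rho$. Then $f(u(z_\e)) = \Delta u(z_\e) \leq n\e$, while
$u(z_\e) \to \sup u$ as $\e \searrow 0$. Thus $f(\sup u) \leq 0$, and so $\sup u \leq 1$.
The same argument applies to $-u$. \hfill $\Box$

\begin{lemma}
Let $u$ be a bounded solution of (\ref{eq:main}), and let $v \in \calC^2(\HH^n)$ satisfy
$|v| \leq 1$ and $\Delta v \geq f(v)$. Write $v_R(z) = v(Rz)$. Suppose that
$v_R \not\equiv u$ for all $R \geq 1$, and that
\[
K_\e = \{ (z,R) \in \HH^n \times [1,\infty) :\ u(z) \leq 1 - \e,\ \ v_R(z) \geq -1 + \e \}
\]
is compact for each $\e \in (0,1)$. Then $v \leq u$.
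\label{le:slide}
\end{lemma}
\noindent{\bf Proof:} Choose $\delta \in (0,1)$ so that $f$ is strictly increasing on
$[-1,-1+\delta]$ and on $[1-\delta,1]$, and consider the compact set
\[
E = \{ (z,R) \in K_\delta :\ v_R(z) \geq u(z) \}.
\]

We claim that if $R \geq 1$ and $v_R > u$ somewhere, then $(z,R) \in E$ for some $z$. Since
$|u|, |v| \leq 1$, the inequality $v_R(z) - u(z) \geq \e$ implies $(z,R) \in K_\e$. Hence
$v_R - u$ attains a positive maximum at some point $z$. There we have
\[
u < v_R \qquad \mbox{and} \qquad f(v_R) \leq \Delta v_R \leq \Delta u = f(u),
\]
so $f$ is not strictly increasing on $[u(z), v_R(z)]$. This forces $u(z) \leq 1 - \delta$ and
$v_R(z) \geq -1 + \delta$, which proves the claim.

If the lemma fails, then $E$ is nonempty, and we may choose $(z_0,T) \in E$ with $T$ maximal.
By the claim, $v_R \leq u$ for every $R > T$. Therefore $w = v_T - u \leq 0$ on $\HH^n$, and
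$w(z_0) = 0$. Since $\Delta w \geq f(v_T) - f(u) \geq Lw$, the strong maximum principle gives
$v_T \equiv u$, which was excluded. \hfill $\Box$

\begin{lemma}
Let $L \leq m^2$, and let $u_1$, $u_2$ be bounded solutions of (\ref{eq:main}) which tend to
$0$ as $x \searrow 0$, uniformly in $y$. If $|u_1 - u_2| \leq Cx^\alpha$ with
$\alpha > \alpha_-$, then $u_1 \equiv u_2$. When $\alpha > \beta_-$, this remains true for
$f$ merely Lipschitz.
\label{le:decay}
\end{lemma}
\noindent{\bf Proof:} The difference $w = u_1 - u_2$ solves $\Delta w + cw = 0$, where
$c = -(f(u_1) - f(u_2))/w$ if $w \neq 0$, and $c = 0$ otherwise. By Lemma \ref{le:bound},
which does not use the differentiability of $f$, we have $c \leq L \leq m^2$. We first choose
$k \geq 0$ so that
\begin{equation}
\alpha > m - k \qquad \mbox{and} \qquad c \leq m^2 - k^2 \ \ \mbox{for}\ x \leq 1.
\label{eq:k}
\end{equation}
If $\alpha > \beta_-$, take $k = \sqrt{m^2 - L}$. Otherwise take $k$ with
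$m - \alpha < k < \sqrt{m^2 - \lambda}$. Then $-f' < m^2 - k^2$ near $0$, so
$c \leq m^2 - k^2$ for all small $x$, and a dilation of $u_1$ and $u_2$ achieves
(\ref{eq:k}).

Let $\phi$ be as in \S 2.2. The quotient $w/\phi$ tends to $0$, uniformly in $y$, both as
$x \searrow 0$ (because $\alpha > m - k$) and as $x \nearrow \infty$ (because $w$ is
bounded). Suppose that $w(z_0) > 0$ for some $z_0$, and fix $\theta > 0$ with
$w(z_0) > \theta\phi(z_0)$. Choose a slab $\Sigma = \{a \leq x \leq b\}$, $a > 0$, which
contains $z_0$ and on whose boundary $w \leq \theta\phi$. Put $\Phi = \phi + \e\psi$, where
$\e > 0$ is so small that $w(z_0) > \theta\Phi(z_0)$. By (\ref{eq:phi}), (\ref{eq:psi}) and
the bounds on $c$,
\[
\Phi > 0 \qquad \mbox{and} \qquad (\Delta + c)\Phi < 0 \qquad \mbox{on}\ \Sigma,
\]
where on $x = 1$ we take second derivatives from the side $x \geq 1$.

Now $w/\Phi \leq \theta$ on $\del\Sigma$, and $w/\Phi \to 0$ as $|y| \to \infty$ in $\Sigma$.
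Hence $w/\Phi$ attains its maximum $M > \theta$ over $\Sigma$ at an interior point $z_1$. The
$\calC^1$ function $w - M\Phi$ has a local maximum, equal to $0$, at $z_1$. Its gradient
therefore vanishes there, and its pure second derivatives, one-sided if $z_1$ lies on
$x = 1$, are nonpositive. Thus at $z_1$,
\[
0 \geq (\Delta + c)(w - M\Phi) = -M(\Delta + c)\Phi > 0.
\]
This contradiction shows that $u_1 \leq u_2$. Now exchange $u_1$ and $u_2$. \hfill $\Box$

\subsection{The elliptic case}
\noindent{\bf Proof of Theorem \ref{th:bm} i):} For the first assertion we may take
$\eta = 1$. Fix $\tau > 0$ and let $v = V(\tau x)$, with $V$ as in Proposition \ref{pr:V}.
No $v_R$ coincides with $u$, since $v_R \to -1$ as $x \nearrow \infty$. On the closed set
$K_\e$, the point $z$ is confined to the compact set $\{u \leq 1 - \e\}$, where $x$ has a
positive lower bound, and the condition $V(\tau Rx) \geq -1 + \e$ then bounds $R$. So $K_\e$
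is compact, and Lemma \ref{le:slide} gives $u \geq V(\tau x)$. Letting $\tau \searrow 0$, we
find that $u \geq 1$, and hence $u \equiv 1$.

For the other two assertions, note that $|\log x| \leq r$ because $|\nabla \log x| = 1$.
Consequently
\[
1 - |\zeta| = \frac{2}{e^r + 1} \leq 2x.
\]
Thus $|u| \leq C2^\alpha x^\alpha$, and Lemma \ref{le:decay} applies to $u_1 = u$ and
$u_2 = 0$. \hfill $\Box$

\subsection{The parabolic case}
\noindent{\bf Proof of Theorem \ref{th:sharp} i) and Theorem \ref{th:bm} ii):} For any
$y_0 \in \RR^{n-1}$, the solutions $u(x,y)$ and $u(x,y+y_0)$ tend to $0$ uniformly as
$x \searrow 0$ and differ by at most $2Cx^\alpha$. They coincide by Lemma \ref{le:decay}, so
$u$ is independent of $y$. If $U = 0$, the same lemma also applies to $u$ and $0$. Theorem
\ref{th:bm} ii) is contained in the case $U = 0$. \hfill $\Box$

\subsection{The hyperbolic case}
\noindent{\bf Proof of Theorem \ref{th:sharp} ii) and Theorem \ref{th:bm} iii):} After an
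isometry, $S_+ = \{|y| < 1\}$ and $S_- = \{|y| > 1\} \cup \{\infty\}$. Let $u$ and $\tilde u$
be bounded solutions which tend to $\pm 1$ on $S_\pm$. Fix $\tau > 1$ and put
$v(z) = \tilde u(\tau z)$. For $R \geq 1$, the functions $u$ and $v_R$ have opposite limits
on the annulus $(\tau R)^{-1} < |y| < 1$, so $v_R \not\equiv u$.

To see that $K_\e$ is compact, take a sequence $(z_j,R_j)$ in it. The Euclidean norms $|z_j|$
are bounded away from $0$, since $u \to 1$ at the origin, and the products $R_j|z_j|$ are
bounded, since $\tilde u \to -1$ at $\infty$. Hence a subsequence converges to some
$((x,y),R)$ with $x \geq 0$ and $1 \leq R < \infty$. If $x = 0$, the two inequalities
defining $K_\e$ give
\begin{equation}
y \notin S_+ \qquad \mbox{and} \qquad \tau Ry \notin S_-.
\label{eq:caps}
\end{equation}
This says that $|y| \geq 1 \geq \tau R|y|$, which is absurd. So $x > 0$ and the limit lies in
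$K_\e$.

Lemma \ref{le:slide} now gives $\tilde u(\tau z) \leq u(z)$. Letting $\tau \searrow 1$ and
then exchanging the two solutions, we obtain $\tilde u \equiv u$.

Finally, each isometry of $P$ extends to an isometry $h$ of $\HH^n$ which preserves $t$, and
hence each cap. The solution $u \circ h$ has the same limits as $u$, so $u \circ h = u$.
These isometries act transitively on every level set of $t$, and therefore $u$ depends only
on $t$. \hfill $\Box$

\section{Non-symmetric boundary values}
The uniqueness argument above does not need the caps to be round.

\begin{prop}
Let $\Omega \subset \RR^{n-1}$ be a bounded open set containing $0$, such that
$\overline\Omega \subset R\Omega$ for every $R > 1$. Then at most one bounded solution of
(\ref{eq:main}) tends to $1$ on $\Omega$ and to $-1$ on $S^{n-1} \setminus \overline\Omega$.
\end{prop}
\noindent{\bf Proof:} Repeat the argument of \S 3.3 with $S_+ = \Omega$ and
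$S_- = S^{n-1} \setminus \overline\Omega$. Only two points require checking. First, $u$ and
$v_R$ have opposite limits at any $y \in \Omega$ for which $\tau R|y|$ exceeds
$\sup_{y' \in \Omega}|y'|$, and such points exist. Second, (\ref{eq:caps}) is still
impossible, because $\tau Ry \in \overline\Omega \subset \tau R\,\Omega$ implies
$y \in \Omega$. \hfill $\Box$

\medskip

For even $F$, solutions with these boundary values were constructed by Pisante and
Ponsiglione \cite{PP}. The proposition is the phase transition analogue of the uniqueness
theorem of Hardt and Lin \cite{HL} for area-minimizing hypersurfaces with star-shaped
asymptotic boundary, which also rests on comparison by dilations.

\begin{thebibliography}{99}

\bibitem{ac} L. Ambrosio and X. Cabr\'e, {\em Entire solutions of semilinear elliptic
equations in $\RR^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

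\bibitem{bbg} M. Barlow, R. Bass and C. Gui, {\em The Liouville property and a conjecture of
De Giorgi}, Comm. Pure Appl. Math. 53 (2000), 1007--1038.

\bibitem{bhm} H. Berestycki, F. Hamel and R. Monneau, {\em One-dimensional symmetry of bounded
entire solutions of some elliptic equations}, Duke Math. J. 103 (2000), 375--396.

\bibitem{BN} H. Berestycki and L. Nirenberg, {\em On the method of moving planes and the
sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BM} I. Birindelli and R. Mazzeo, {\em Symmetry for solutions of two-phase semilinear
elliptic equations on hyperbolic space}, Indiana Univ. Math. J. 58 (2009), 2347--2368.
Theorem numbers and descriptions of proofs refer to the June 2008 preprint, arXiv:0806.2952.

\bibitem{CEM} M. P. Cavalcante, J. M. Espinar and D. A. Mar\'in, {\em On the Dirichlet boundary
value problem on Cartan--Hadamard manifolds}, arXiv:2601.09930.

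\bibitem{f} A. Farina, {\em Symmetry for solutions of semilinear elliptic equations in $\RR^N$
and related conjectures}, Ricerche Mat. 48 (1999), suppl., 129--154.

\bibitem{gg} N. Ghoussoub and C. Gui, {\em On a conjecture of De Giorgi and some related
problems}, Math. Ann. 311 (1998), 481--491.

\bibitem{GT} D. Gilbarg and N. Trudinger, {\em Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{GSS} M. d. M. Gonz\'alez, M. S\'aez and Y. Sire, {\em Layer solutions for the
fractional Laplacian on hyperbolic space: existence, uniqueness and qualitative properties},
arXiv:1212.6830.

\bibitem{HL} R. Hardt and F.-H. Lin, {\em Regularity at infinity for area-minimizing
hypersurfaces in hyperbolic space}, Invent. Math. 88 (1987), 217--224.

\bibitem{MPT} H. Matano, F. Punzo and A. Tesei, {\em Front propagation for nonlinear diffusion
equations on the hyperbolic space}, J. Eur. Math. Soc. 17 (2015), 1199--1227.

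\bibitem{M} R. Mazzeo, {\em Elliptic theory of differential edge operators I}, Comm. Partial
Differential Equations 16 (1991), 1615--1664.

\bibitem{MS} R. Mazzeo and M. S\'aez, {\em Multiple-layer solutions to the Allen--Cahn equation
on hyperbolic space}, Proc. Amer. Math. Soc. 142 (2014), 2859--2869.

\bibitem{O} H. Omori, {\em Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan
19 (1967), 205--214.

\bibitem{OJ} L. E. Osorio-Acevedo and \'A. Jaramillo, {\em Rigidity and existence of Busemann
profiles for the Allen--Cahn equation on Cartan--Hadamard manifolds}, arXiv:2608.27257.

\bibitem{PP} A. Pisante and M. Ponsiglione, {\em Phase transitions and minimal hypersurfaces in
hyperbolic space}, arXiv:1002.2154.

\bibitem{PW} M. Protter and H. Weinberger, {\em Maximum Principles in Differential Equations},
Prentice-Hall, 1967.

\bibitem{S} O. Savin, {\em Regularity of flat level sets in phase transitions}, Ann. of Math.
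169 (2009), 41--78.

\bibitem{Y} S.-T. Yau, {\em Harmonic functions on complete Riemannian manifolds}, Comm. Pure
Appl. Math. 28 (1975), 201--228.

\end{thebibliography}

\end{document}
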